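\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Heat}{\mathcal{P}}
\newcommand{\Core}{\mathcal{C}}
\newcommand{\step}[1]{\medskip\noindent\underline{\it #1}\ }
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\begin{document}

\title{Thermal runaway in the time domain model\\ of induction hardening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
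We consider the time domain model of induction hardening with an electrical conductivity that decreases with the temperature $\vt$. For a cylindrical workpiece carrying axial currents we prove that the temperature blows up in finite time if the decrease is steep, for instance like $e^{-\vt}$, or like $(1+\vt)^{-q}$ with $q$ large. The workpiece starts at ambient temperature and without field. Blow-up occurs for every sufficiently large amplitude of a fixed smooth coil current, for example a two-frequency current. The same conductivities give global regular solutions in the thermistor problem, and bounded temperatures in the period-averaged model used in simulations. The proof follows a cold core, which collapses towards the axis, through all length scales.
\end{abstract}

\section{Introduction}

An alternating coil current induces eddy currents in a metal workpiece, and their Joule losses heat it. Hot metal conducts less well than cold metal. The currents therefore leave the layer they have just heated and move on to colder material. One might expect this feedback to protect the workpiece from overheating. We show that it can have the opposite effect.

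The time domain model couples the eddy current equations to the energy balance and to a rate law for the austenite fraction. Weak solutions were constructed by H\"omberg \cite{H}. H\"omberg, Petzold and Rocca \cite{HPR} obtained existence, boundedness of the temperature and stability for arbitrary coil currents. To do so they removed the temperature from the conductivity $\sigma$ and the permeability $\mu$ of their model. H\"omberg and Lasarzik \cite{HL} allow $\sigma=\sigma(\vt)$, bounded away from zero, and prove existence of weak entropy solutions and weak--strong uniqueness. These works do not decide whether the temperature stays bounded when $\sigma$ decreases to zero.

Related results point to a positive answer. The blow-up theorems of Antontsev and Chipot \cite{AC} for the thermistor problem, and of Yin \cite{Y} for quasi-stationary fields, rest on growth conditions for $\sigma$. In the thermistor problem, where induction is neglected, decaying conductivities give global regular solutions for large data. This is due to Li and Yang \cite{LY} for every power law, and Xu \cite{X} treats exponential decay. In the physics of strong fields it is known that a steep rise of the resistivity produces a sharp magnetic diffusion front; see \cite{XW} for an exact plane front.

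Our main result is that induction changes the answer. If $\sigma$ decreases steeply enough, then every sufficiently strong coil current of a given shape drives the temperature of a cylinder, initially at rest, to infinity in finite time. To our knowledge this is the first blow-up theorem for the model with a monotonically decreasing conductivity. We do not compute the threshold exponent, and we make no claim about the law $\sigma\sim1/\vt$ of ordinary metals.

The picture behind the proof is the following. Near the front, the heated material is almost an insulator compared with the cold core. The magnetic flux which has entered the workpiece is then carried by a field proportional to $1/r$, where $r$ is the distance from the axis. As the core shrinks, the field at its surface grows, the front becomes hotter and faster, and heat conduction is left behind. This resembles hole filling for the porous medium equation \cite{AG}, where however the solution stays bounded. We use neither a self-similar profile nor a comparison principle for the system. Our main tool is an inequality for the product of the conductivity and the flux.

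Section~\ref{model} describes the model and its cylindrical reduction. The results are stated in Section~\ref{results} and proved in Section~\ref{proof}. Section~\ref{sim} compares them with the averaged model.

\section{The model}\label{model}

The equations are those of \cite[Section~2]{HPR}. The vector potential $\mathbf A$ satisfies
\[
\sigma\mathbf A_t+\curl\big(\mu^{-1}\curl\mathbf A\big)=\Lambda u(t)\mathbf J_0\quad\hbox{in }D,
\qquad n\times\mathbf A=0\quad\hbox{on }\partial D .
\]
The domain $D$ contains the workpiece, the inductor and air. The function $u$ is the shape of the coil current and $\Lambda>0$ is its amplitude. In the workpiece we take $\sigma=\sigma(\vt)$, where $\vt$ is the excess over the ambient temperature. There the permeability, the heat capacity and the heat conductivity are constants, set equal to one. Outside the workpiece $\mu=\mu_0$ and $\sigma=0$. Thus the inductor is stranded: it carries the prescribed current and no eddy currents.

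Let the workpiece, the inductor and $D$ be coaxial cylinders. Their cross-sections are the unit disc $\Sigma\subset\RR^2$, an annulus around it, and a disc of radius $r_D$. They may be periodic in $x_3$, or have a common finite length and thermally insulated ends. For $\mathbf J_0=J_0(r)e_3$ with $0\le J_0\not\equiv0$ we look for $\mathbf A=A(r,t)e_3$. The magnetic induction then has modulus $|\nabla A|$. Both $A$ and $\mu^{-1}A_r$ are continuous at $r=1$, so two integrations over $1<r<r_D$ give
\[
A_r(1^-,t)+\frac{A(1,t)}{\mu_0\log r_D}
=\frac{\Lambda u(t)}{\log r_D}\int_1^{r_D}J_0(r)\,r\log\frac{r_D}{r}\dd r .
\]
After normalizing $J_0$ we are left with the system
\begin{align}
&\sigma(\vt)A_t=\Delta A &&\hbox{in }\Sigma\times(0,T),\label{eqA}\\
&\vt_t-\Delta\vt=\sigma(\vt)A_t^2-f(\vt,z)z_t &&\hbox{in }\Sigma\times(0,T),\label{eqT}\\
&z_t=(z_{eq}(\vt)-z)^+/\tau(\vt) &&\hbox{in }\Sigma\times(0,T),\label{eqz}\\
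&A_r+\alpha A=\Lambda u(t),\qquad \vt_r+\eta\vt=0 &&\hbox{on }\partial\Sigma\times(0,T),\label{bc}\\
&A=\vt=z=0 &&\hbox{at }t=0.\label{ic}
\end{align}
Here $z$ is the austenite fraction, $fz_t$ accounts for latent heat, and $\alpha=1/(\mu_0\log r_D)$. We also admit $\alpha=0$, which prescribes the tangential magnetic field on the surface.

\begin{remark}
The same system describes a ring of slightly graded material lying strictly inside $D$. Rotate the cross-section about a line at distance $\varrho_0>r_D$ from its centre, and let $\varrho$ be the distance from that line. Multiply $\sigma$ by $\varrho/\varrho_0$. Multiply $\mu$ (in all of $D$), $f$, $\eta$, the heat capacity and the heat conductivity by $\varrho_0/\varrho$. For the azimuthal potential $(\varrho_0/\varrho)A\,e_\varphi$ the three-dimensional equations reduce exactly to \eqref{eqA}--\eqref{ic}.
\end{remark}

\section{Blow-up results}\label{results}

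\subsection{Notation and preliminaries}

We write $B_r$ for the disc of radius $r$ about the origin and $Q_r(t)=B_r\times(t-r^2,t]$. Radial functions are regarded as functions of $(r,t)$. Besides interior estimates for the heat equation, we use three facts from the linear theory.
\begin{itemize}
\item[(L1)] Let $0<\beta<1$, let $a>0$ and $F$ belong to $C^{\beta,\beta/2}(\overline\Sigma\times[0,T])$, and let $\alpha$ be a constant. The equation $av_t-\Delta v=F$, with $v_r+\alpha v=g(t)\in C^1$ on $\partial\Sigma$ and compatible initial data in $C^{2+\beta}$, has a unique solution in $C^{2+\beta,1+\beta/2}$. Its norm is bounded in terms of the data \cite[Ch.~IV, Thm.~5.3]{LSU}.
\item[(L2)] Bounded weak solutions of uniformly parabolic equations in divergence form with bounded measurable coefficients satisfy H\"older estimates. These hold in the interior and near smooth parts of the boundary with H\"older continuous Dirichlet values \cite[Ch.~III, Thm.~10.1]{LSU}.
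\item[(L3)] The heat kernel $G\ge0$ of $\Sigma$ for the condition $v_r+\eta v=0$, $\eta\ge0$, has mass at most one and is dominated by the Neumann kernel. Hence, with an absolute constant,
\[
G(x,y,t)\le Ct^{-1}e^{-|x-y|^2/(Ct)}\qquad(0<t\le1)
\]
\cite[Thm.~3.2.9]{D}. The same bound holds for $\sqrt t\,|\nabla_xG|+t|G_t|$, with $C$ depending on $\eta$ \cite{EI}.
\end{itemize}
We note a consequence of (L3). Suppose that the integral of $|F|$ over each parabolic cylinder of radius $\ell$ is at most $C\ell^{2+\beta}$, where $0<\beta<1$. Then the heat potential of $F$ belongs to $C^{\beta,\beta/2}$. Indeed, its increment between points at parabolic distance $d$ is bounded by the dyadic sums $C\sum_{\ell\le d}\ell^\beta+Cd\sum_{\ell>d}\ell^{\beta-1}\le Cd^\beta$.

\subsection{Hypotheses}

\begin{hypothesis}\label{hyp}
We assume the following.
\begin{itemize}
\item[(i)] $\sigma\in C^2([0,\infty))$, $\sigma>0$, $\sigma'<0$, and $\log\sigma$ is convex. Thus $\sigma$ is convex, and $\gamma:=-\sigma'/\sigma$ is positive and nonincreasing. We put $\sigma_0=\sigma(0)$.
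\item[(ii)] The functions $\tau,z_{eq}$ on $\RR$ and $f$ on $\RR\times[0,1]$ are bounded and Lipschitz continuous. Moreover $\inf\tau>0$, $0\le z_{eq}\le1$, and $z_{eq}=0$ on $(-\infty,0]$.
\item[(iii)] $u\in C^2([0,\infty))$, $u(0)=0<u'(0)$, and $\alpha,\eta\ge0$.
\end{itemize}
\end{hypothesis}

The last condition in (ii) says that no austenite forms at ambient temperature. The choice $f=0$ gives plain induction heating. Condition (iii) holds for the multifrequency current $u(t)=a_1\sin\nu_1t+a_2\sin\nu_2t$ with $a_n,\nu_n>0$.

\subsection{Formulation and main theorem}

\begin{problem}\label{prob}
Find $(A,\vt,z)$ solving \eqref{eqA}--\eqref{ic} such that, for some $\beta\in(0,1)$,
\[
A,\vt\in C^{2+\beta,1+\beta/2}(\overline\Sigma\times[0,T]),\qquad
z,z_t\in C^{\beta,\beta/2}(\overline\Sigma\times[0,T]).
\]
\end{problem}

This problem has a unique solution for $T$ below a maximal time $T_*=T_*(\Lambda)\in(0,\infty]$; see Subsection~\ref{local}.

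\begin{theorem}\label{main}
For each $\sigma_0>0$ there is a number $p=p(\sigma_0)$ with the following property. Let Hypothesis~\ref{hyp} hold and suppose that
\begin{equation}\label{steep}
\liminf_{\vt\to\infty}\frac{\vt\,|\sigma'(\vt)|}{\sigma(\vt)}>p .
\end{equation}
Then there is $\Lambda_0$ such that, for every $\Lambda\ge\Lambda_0$,
\[
T_*\le\Lambda^{-1/2}\qquad\hbox{and}\qquad
\limsup_{t\uparrow T_*}\|\vt(t)\|_{L^\infty(\Sigma)}=\infty .
\]
The axis stays cold up to the blow-up time, in the sense that $\sup_{t<T_*}\vt(0,t)\to0$ as $\Lambda\to\infty$. If $\alpha>0$, the total Joule heat released before $T_*$ is finite.
\end{theorem}

The theorem applies to $\sigma_0\exp(-a\vt)$ for every $a>0$, to $\sigma_0\exp(1-(1+\vt)^a)$ for every $a\in(0,1]$, and to $\sigma_0(1+\vt)^{-q}$ for every $q>p$.

\begin{remark}
A solution of \eqref{eqA}--\eqref{ic} with the regularity obtained in \cite{HPR} has $A_t\in L^\infty(0,T;H^1(\Sigma))$. Its temperature is then H\"older continuous by (L3), so it solves Problem~\ref{prob} by (L1). Hence no such solution exists for $T\ge T_*$.
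\end{remark}

The effect is also visible for conductivities bounded away from zero, as in \cite{HPR,HL}. One fixed coil current produces arbitrarily large temperatures and fields.

\begin{corollary}\label{cor}
In Theorem~\ref{main} fix $\Lambda\ge\Lambda_0$, and let $K$ be sufficiently large. Replace $\sigma$ by any convex nonincreasing $C^2$ function which has a positive infimum and equals $\sigma$ on $[0,K]$. Then, by the time $\Lambda^{-1/2}$, the solution attains values
\[
\vt\ge K\qquad\hbox{and}\qquad|\nabla A|\ge c_0\sqrt K ,
\]
where $c_0=c_0(\sigma_0)>0$. The second value is attained at a distance from the axis which tends to zero as $K\to\infty$.
\end{corollary}

\section{Proof of Theorem~\ref{main}}\label{proof}

After constructing the local solution we derive four a-priori estimates. We then define the cold core, and show by induction that it collapses at least as fast as a prescribed summable schedule. A continuation argument completes the proof.

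A constant is called \emph{structural} if it depends only on $\sigma_0$. The letter $C$ denotes structural constants. The letter $C_*$ denotes constants which may depend on all the data and on the radius $R_0$ below, but not on $\Lambda$ or on the scale index $k$. We shall choose structural constants $\lambda,\xi,c_0,M,N$ and $p\ge4$, in this order. After that we choose a small $R_0$, and finally $\Lambda_0$.

\subsection{The local in time solution}\label{local}

Extend $\sigma$ to a positive $C^2$ function on $\RR$. Let $\bar\vt$ belong to the closed unit ball of $C^{1/2,1/4}(\overline\Sigma\times[0,T])$ and vanish at $t=0$. Solve \eqref{eqz}, \eqref{eqA} and \eqref{eqT} in turn, with $\bar\vt$ in all coefficients. By (L1), $A$ and $\vt$ are bounded in $C^{5/2,5/4}$. Hence $\bar\vt\mapsto\vt$ maps this set into itself for small $T$.

Testing the difference of two equations \eqref{eqA} by $(A_1-A_2)_t$ bounds the $L^2$ norm of that function by a multiple of $\|\bar\vt_1-\bar\vt_2\|_{L^2}$. The same bound holds for $z_1-z_2$ and its time derivative. For small $T$ the map is therefore a contraction in the $L^2$ metric, in which our set is complete. The same estimates give uniqueness, and hence radial symmetry.

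The construction can be restarted at later times, with a time step depending only on the norms of the data. If $T_*<\infty$ and $\vt$ is uniformly H\"older continuous on $\overline\Sigma\times[0,T_*)$, two applications of (L1) bound these norms. So
\begin{equation}\label{cont}
T_*<\infty\quad\Longrightarrow\quad\vt\hbox{ is not uniformly H\"older continuous on }\overline\Sigma\times[0,T_*).
\end{equation}
We have $0\le z\le1$, and $z_t=0$ wherever $\vt\le0$. Testing \eqref{eqT} by the negative part of $\vt$ gives $\vt\ge0$.

Fix $T_u\in(0,1]$ such that $u'\ge u'(0)/2$ on $[0,T_u]$, and put $\bar T=\min\{T_*,T_u\}$. \emph{From now on the solution is considered only at times less than $\bar T$.} We extend it by zero to negative times, write $\sigma,\gamma$ for $\sigma(\vt),\gamma(\vt)$, and set
\[
E=A_t,\qquad J=\sigma E=\Delta A,\qquad I(r,t)=rA_r=\frac1{2\pi}\int_{B_r}J\dd x,\qquad
\Heat(S)=\iint_SEJ .
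\]
Thus $\Heat(S)$ is the Joule heat released in the space-time set $S$.

The linear problem $(\sigma\tilde E)_t=\Delta\tilde E$, $\tilde E_r+\alpha\tilde E=\Lambda u'$, $\tilde E(0)=0$ has a weak solution in $L^2(0,t;H^1(\Sigma))$. It is nonnegative, as one sees by testing with its negative part. Its time integral solves the same linear problem as $A$, so $\tilde E=E$. Hence $E,J\ge0$. In particular $A\ge0$ is nondecreasing in $r$ and in $t$, and $I$ is nondecreasing in $r$. This gives, for $0<r<r'\le1$,
\begin{equation}\label{log}
0\le I\le\Lambda u(t),\qquad
I(r,t)\log\frac{r'}r\le A(r',t)-A(r,t)\le I(r',t)\log\frac{r'}r .
\end{equation}
The oscillation of $A$ on $Q_r(t)$ is
\[
\omega(r,t):=A(r,t)-A(0,t-r^2).
\]
We shall also use Poynting's identity. For any constant vector $V$,
\begin{equation}\label{poy}
EJ=\dive\big(E(\nabla A-V)\big)-\tfrac12\partial_t|\nabla A-V|^2 .
\end{equation}
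Taking $V=0$ and using \eqref{log}, we get
\begin{equation}\label{total}
\Heat(\Sigma\times(0,t))\le2\pi\Lambda u(t)A(1,t).
\end{equation}

\subsection{A-priori estimates}

\step{First estimate.} The flux controls the heat. For $0<d\le r$, $r+2d\le1$ and $s<t$,
\begin{equation}\label{e1}
\Heat(B_r\times(s,t))\le C\,\frac rd\,m^2,\qquad m:=A(r+2d,t)-A(0,s).
\end{equation}
Indeed, \eqref{log} gives $I\le3mr/d$ on $B_{r+d}\times[s,t]$. Test \eqref{poy}, with $V=0$, by a cut-off $\phi$ which equals $1$ on $B_r$, vanishes outside $B_{r+d}$, and has $|\nabla\phi|\le C/d$. The term at time $s$ is at most $\pi\int_0^{r+d}IA_r\dd r\le Cm^2r/d$. On the annulus where $\nabla\phi\ne0$ we have $|\nabla A|\le3m/d$ and $\int_s^tE\le m$. This annulus has area at most $Crd$, so $\iint E|\nabla A||\nabla\phi|\le Cm^2r/d$.

\step{Second estimate.} Put $L=|\sigma'(0)|\sup|f|/\inf\tau$. By \eqref{eqT} and the convexity of $\sigma$,
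\begin{equation}\label{subcal}
\sigma_t-\Delta\sigma\le-\gamma J^2+L .
\end{equation}
Fix $0\le s<t$, and let
\[
b=A-A(\cdot,s)\ge0
\]
be the flux that has passed since time $s$. Let $g\in C^{1,1}$ be concave, with $g(0)=0$ and $0\le g'\le1$. Let $0\le\phi\le1$ be smooth, radial, nonincreasing and supported in $\overline B_\varrho$, $\varrho<1$. Then
\begin{equation}\label{e2}
\begin{split}
\int\phi\,\sigma g(b)(t)\dd x+\int_s^t\!\!\int\phi\,\gamma g(b)J^2
\le{}&(1+\sigma_0)\int_s^t\!\!\int\phi\,g'(b)J\\
&+\int_s^t\!\!\int(\sigma_0|\Delta\phi|+L\phi)g(b)+4\pi\sigma_0(t-s)I(\varrho,s).
\end{split}
\end{equation}
To prove this, test \eqref{subcal} by $\psi=\phi g(b)$ and move all derivatives onto $\psi$. We have $\psi(s)=0$ and $\sigma\psi_t=\phi g'(b)J$. Moreover $\Delta b\le J$ and $\nabla\phi\cdot\nabla b\le|\nabla\phi||\nabla A(s)|$. Hence
\[
\Delta\psi\le\phi g'(b)J+2|\nabla\phi||\nabla A(s)|+g(b)|\Delta\phi| .
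\]
Since $\int|\nabla\phi||\nabla A(s)|\dd x\le2\pi I(\varrho,s)$, inequality \eqref{e2} follows.

For $s=0$ we may also take $\phi\equiv1$ on $\Sigma$. On $\partial\Sigma$ we then have $\psi_r\ge0$, and $\sigma_r=\eta\vt|\sigma'(\vt)|\le\eta\sigma_0$ by convexity. So \eqref{e2} holds with its last term replaced by $2\pi\eta\sigma_0t\sup g$.

\step{Third estimate.} In cold material the oscillation of $A$ decays. There are structural constants $\lambda\in(0,2^{-8})$ and $\xi\in(0,1)$ such that, for $r\le1$,
\begin{equation}\label{e3}
\sup_{t-r^2\le s\le t}\frac1{r^2}\int_{B_r}(\sigma_0-\sigma)(s)\dd x+Lr^2\le\xi
\quad\Longrightarrow\quad
\omega(32\lambda r,t)\le\tfrac14\lambda^{3/2}\omega(r,t).
\end{equation}
We compare with the equation with constant coefficients, as in Campanato's method. Write $\omega=\omega(r,t)$, $a=A-A(0,t-r^2)$ and $w=\sigma_0-\sigma\ge0$. Then $0\le a\le\omega$ in $Q_r(t)$, and by \eqref{subcal}
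\[
wE\le(wa)_t-a\Delta w+La .
\]
Let $\phi$ be a standard space-time cut-off, equal to $1$ on $Q_{r/2}(t)$ and supported in $Q_{3r/4}(t)$. Where $\nabla\phi\ne0$ we have $|\nabla a|\le C\omega/r$ by \eqref{log}. As $\Delta a\ge0$, it follows that $-\Delta(a\phi)\le C\omega/r^2$. Testing by $\phi$ therefore gives
\[
\iint_{Q_{r/2}(t)}wE\le C\xi r^2\omega .
\]
Let $v$ solve $\sigma_0v_t=\Delta v$ in $Q_{r/2}(t)$, with $v=a$ on the parabolic boundary. Then $(\sigma_0\partial_t-\Delta)(a-v)=wE\ge0$. Hence $a\ge v$ and $\int_{B_{r/2}}(a-v)(t)\dd x\le C\xi r^2\omega$.

Put $r_1=32\lambda r$. The function $v$ is radial and $0\le v\le\omega$. By interior estimates its oscillation on $Q_{2r_1}(t)$ is at most $C\lambda^2\omega$. Bound $a(r_1,t)$ from above by the mean of $a(t)$ over $B_{2r_1}\setminus B_{r_1}$, and $a(0,t-r_1^2)$ from below by $v(0,t-r_1^2)$. This yields
\[
\omega(r_1,t)\le C(\lambda^2+\xi\lambda^{-2})\,\omega .
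\]
It remains to take $\xi=\lambda^4$ and $\lambda$ small.

\step{Fourth estimate.} A strong current cannot stay for long in material through which little flux has passed. Let $0\le s<t$, $T=t-s$ and $b=A-A(\cdot,s)$. Let $R\le1$ with $LR^2\le1$, let $\delta,\Theta>0$, and suppose that
\[
\zeta:=\frac{\sigma(\Theta)R^2}T+\frac{I(3R/4,s)}\delta+\Big(\frac{R^2\Theta}{\delta^2}\Big)^{1/3}\le3 .
\]
Then
\begin{equation}\label{e4}
\int_s^t\!\!\int_{B_{R/2}\cap\{b<\delta\}}J\le C\zeta\,T\delta,\qquad
\int_s^t\!\!\int_{B_{R/2}\cap\{b<\delta\}}\gamma\,bJ^2\le CT\delta .
\end{equation}
For $s=0$ and $R=1$ these bounds also hold with $\Sigma$ in place of $B_{R/2}$ and $C_*$ in place of $C$, with no condition on $L$.

For the proof let $\phi$ be a cut-off as in \eqref{e2}, equal to $1$ on $B_{R/2}$, supported in $\overline B_{3R/4}$, and with $|\Delta\phi|\le C/R^2$. Put $i_0=I(3R/4,s)$ and
\[
X=\iint_{\{b<\delta\}}\phi J,\qquad Y=\iint_{\{b<\delta\}}\phi\,\gamma\,bJ^2 .
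\]
Use \eqref{e2} with $g'(b)=(1-b/\delta)^+$. Here $g\le\delta$, and $g(b)\ge b/2$ on $[0,\delta]$. We get
\begin{equation}\label{YX}
Y\le C(X+T\delta).
\end{equation}
Next we bound $X$ in terms of $Y$. Split off the cold set
\[
S=\big\{b<\delta,\ \ \sigma\sqrt b\ge\sigma(\Theta)\sqrt\delta\,\big\}.
\]
On $\{b=0\}$ we have $J=0$ almost everywhere. On $\{0<b<\delta\}\setminus S$ we have $J\le\sigma(\Theta)\sqrt\delta\,b^{-1/2}b_t$. Integrating first in time, we see that these sets contribute at most $2\pi R^2\sigma(\Theta)\delta$ to $X$.

Let $b_0=\delta(\sigma(\Theta)/\sigma_0)^2$. For $b_0\le b\le\delta$ define $\vt_*(b)\in[0,\Theta]$ by $\sigma(\vt_*(b))\sqrt b=\sigma(\Theta)\sqrt\delta$. Differentiation gives $2\gamma(\vt_*)\vt_*'=1/b$. On $S$ we have $b\ge b_0$ and $\vt\le\vt_*(b)$. Since $\gamma$ is nonincreasing,
\begin{equation}\label{star}
\frac1{\gamma b}\le2\vt_*'(b)\quad\hbox{on }S .
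\end{equation}
At a fixed time, and for $\varrho\le3R/4$, put
\[
j(\varrho)=\int_0^\varrho1_SJ\,r\dd r,\qquad y(\varrho)=\int_0^\varrho1_S\,\gamma\,bJ^2\,r\dd r .
\]
Suppose that $j:=j(\varrho)>4i_0$, and choose $r_1<\varrho$ with $j(r_1)=j/2$. On $[r_1,\varrho]$ we have $rb_r\ge I-i_0\ge j/4$. So $b$ can serve as a coordinate there, and $r\dd r\le(4R^2/j)\dd b$. By the Cauchy--Schwarz inequality and \eqref{star},
\[
\frac{j^2}4\le y(\varrho)\int_{r_1}^\varrho1_S\,\frac{r\dd r}{\gamma b}\le y(\varrho)\,\frac{8R^2\Theta}j .
\]
Thus in all cases $j(\varrho)\le4i_0+(32R^2\Theta\,y(\varrho))^{1/3}$. Integrate in time and against the probability measure $-\phi'(\varrho)\dd\varrho$, and use Jensen's inequality. Adding the contribution from outside $S$, we obtain
\[
X\le C\big(R^2\sigma(\Theta)\delta+Ti_0+T^{2/3}(R^2\Theta Y)^{1/3}\big).
\]
By \eqref{YX}, the number $x=X/(T\delta)$ satisfies $x\le C\zeta(1+x)^{1/3}$. As $\zeta\le3$, this gives first $x\le C$ and then $x\le C\zeta$. Together with \eqref{YX} this proves \eqref{e4}. For the whole disc, take $\phi\equiv1$, $i_0=0$ and the single radius $\varrho=1$.

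\subsection{The cold core}

Let $R_0\le\lambda/2$ satisfy $LR_0^2\le1$; further smallness conditions are imposed below. For $k\ge-1$ define radii $R_k$, time steps $h_k$ and temperatures $U_k$ by
\[
R_k=\lambda^kR_0,\qquad\eps_k=\Lambda^{-1/2}R_k^2,\qquad h_k=\eps_kR_k^2,\qquad\sigma(U_k)=\eps_k .
\]
So $h_k$ is the magnetic diffusion time over the distance $R_k$ at temperature $U_k$. By \eqref{steep} there is $\vt_1\ge1$ such that
\begin{equation}\label{power}
\gamma(\vt)\ge p/\vt\quad\hbox{and}\quad\vt^p\sigma(\vt)\hbox{ is nonincreasing}\qquad\hbox{for }\vt\ge\vt_1 .
\end{equation}
As $\Lambda\to\infty$, we have $\eps_k\to0$ and $U_k\to\infty$ \emph{uniformly in $k$}. All largeness conditions on $\Lambda$ below are therefore independent of $k$. Since $U_k\le C_*\eps_k^{-1/4}$, we may assume from the start that
\begin{equation}\label{large}
U_k\ge2\vt_1,\qquad U_k\eps_k\le R_k,\qquad\eps_k^{1/4}\le\lambda/4,\qquad h_k\le R_{k+1}^2,\qquad\Lambda^{-1/2}<T_u .
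\end{equation}

Set $t_{-1}=0$ and, for $k\ge0$,
\[
t_k=\sup\big\{t\in[0,\bar T):\ \omega(R_j,s)\le R_j^{3/2}\ \hbox{ for all }j\ge k\hbox{ and }s\le t\big\}.
\]
We regard $t_k$ as the time at which the front reaches the radius $R_k$. The sequence $(t_k)$ is nondecreasing. On compact subintervals of $[0,\bar T)$ we have $\omega(r,s)=O(r^2)$, so only finitely many of the constraints matter there. By continuity,
\begin{equation}\label{equal}
t_k<\bar T\quad\Longrightarrow\quad\omega(R_j,t_k)=R_j^{3/2}\ \hbox{ for some }j\ge k .
\end{equation}
Our aim is to prove, for every $k$, the property
\begin{equation*}
t_j-t_{j-1}\le h_{j-1}\qquad\hbox{for }0\le j\le k.\tag{$P_k$}
\end{equation*}
It implies $t_k-t_j\le2h_j$ for $-1\le j\le k$. The first lemma shows that such a fast front sends almost no heat ahead of itself.

\begin{lemma}\label{cold}
Let $k\ge0$, assume $(P_{k+1})$, and put $\Core=\bigcup_{j=0}^{k+1}B_{R_j/2}\times(t_{j-1},t_j]$. Let $t\le t_{k+1}$, and let $0<r<r'\le R_k/4$ with $r'-r\ge\eps_k^{1/4}R_k$. If $\Lambda$ is large, then
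\begin{equation}\label{coldest}
\int_{B_r}(\vt(t)-CR_0)^+\dd x\le Cr^3+\Heat\big((B_{r'}\times(t_k,t])\setminus\Core\big).
\end{equation}
\end{lemma}

\begin{proof}
The temperature is the heat potential of $EJ-fz_t$. The term $fz_t$ contributes at most $C_*t\le R_0$. We divide the Joule sources into three groups.

\emph{Sources in $\Core$.} By \eqref{e1}, $\Heat(B_{R_j/2}\times(s-R_j^2,s])\le CR_j^3$ for all $j\ge0$ and $s\le t_j$. In particular the $j$th layer of $\Core$ contains heat at most $CR_j^3$. We claim that
\[
\Heat(\Core\cap Q_\ell(t))\le C\min\{\ell,R_0\}^3\qquad\hbox{for all }\ell>0 .
\]
For $\ell>R_0/2$, sum over the layers. Otherwise let $j$ be the largest index with $R_j/2\ge\ell$. The part of $Q_\ell(t)$ before $t_j$ contains heat at most $CR_j^3$. The remaining part of $\Core\cap Q_\ell(t)$ lies in the layers of index greater than $j$. This proves the claim.

The sources in $\Core\cap Q_{2r}(t)$ thus contribute a function of $L^1$ norm at most $Cr^3$. For $x\in B_r$ and $\ell\ge2r$, the kernel is at most $C\ell^{-2}$ on $Q_{2\ell}(t)\setminus Q_\ell(t)$. Summing over dyadic $\ell$, we see that the rest of $\Core$ contributes at most $CR_0$ at each point of $B_r$.

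\emph{Sources in $(B_{r'}\times(t_k,t])\setminus\Core$.} Their contribution is bounded in $L^1$ by the last term of \eqref{coldest}.

\emph{All other sources.} Consider those at times $s\in(t_{j-1},t_j]$, $s\le t$, where $0\le j\le k+1$. We have $A(0,s)\le\sum_{i\ge0}R_i^{3/2}\le1$, and so $A(R_j,s)\le2$. By \eqref{log} and \eqref{total}, their total heat is at most $C_*\Lambda^2/R_j$. Their distance from $B_r$ is at least $d_j:=\eps_{j-1}^{1/4}R_{j-1}$, and $t-s\le2h_{j-1}$. By (L3) they contribute, at each point of $B_r$, at most
\[
C_*\Lambda^2R_j^{-1}d_j^{-2}\exp\Big(-\frac{d_j^2}{Ch_{j-1}}\Big)
\le C_*\eps_{j-1}^{-6}\exp\big(-\eps_{j-1}^{-1/2}/C\big).
\]
For large $\Lambda$ the sum over $j$ is at most $R_0$.
\end{proof}

The second lemma shows that the core can be destroyed quickly only by a large flux.

\begin{lemma}\label{flux}
There is a structural $c_0\in(0,1)$ such that the following holds for $R_0$ small and $\Lambda$ large. If $k\ge0$, $(P_{k+1})$ holds and $t_{k+1}<\bar T$, then
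\begin{equation}\label{fluxest}
A(R_k/4,t_{k+1})-A(0,t_k)\ge c_0R_k\sqrt{U_k}.
\end{equation}
\end{lemma}

\begin{proof}
Drop the index $k$ from $R_k,U_k,\eps_k,h_k$. Put $m(r)=A(r,t_{k+1})-A(0,t_k)$ and $y(r)=m(r)/(R\sqrt U)$. Suppose that $y(R/4)<c_0$. We first show that
\begin{equation}\label{shield}
m(R/8)\le2R^{3/2}.
\end{equation}

Assume that \eqref{shield} fails. Then \eqref{large} gives $\eps^{1/2}\le y<c_0$ on $[R/8,R/4]$. We select a radius as in Borel's growth lemma. Put $d(r)=R\sqrt{y(r)}$, $r_0=R/8$ and $r_{i+1}=r_i+4d(r_i)$, and continue as long as $y(r_{i+1})>4y(r_i)$. The steps at least double, and each step that starts in $[R/8,R/4]$ has length at most $4R\sqrt{c_0}$. If $c_0\le2^{-12}$, all points therefore stay in this interval. As $y$ is bounded, the process stops. We obtain $r$ and $d=d(r)$ with
\[
R/8\le r<r+4d\le R/4,\qquad d\ge\eps^{1/4}R,\qquad m(r+4d)\le4m(r).
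\]
Write $m=m(r)$ and $y=y(r)$.

Apply \eqref{e2} on $(t_k,t_{k+1})$ with $g(b)=b$. Take $\phi=1$ on $B_{r+d}$, supported in $\overline B_{r+2d}$, with $|\Delta\phi|\le C/d^2$. On its support $b\le4m$, and $I\le CmR/d$ by \eqref{log}. So the right-hand side of \eqref{e2} is at most $ChmR/d$. On the annulus $Z=B_{r+d}\setminus B_r$ we have $b(t_{k+1})\ge m-R^{3/2}\ge m/2$. Hence the mean of $\sigma$ over $Z$ at time $t_{k+1}$ is at most $Ch/d^2=C\eps/y$.

On the other hand, use Lemma~\ref{cold} with the radii $r+d$ and $r+2d$, and bound its last term by \eqref{e1}. Since $R^3\le m^2$ and $m^2/d^2=Uy$, the mean of $\vt(t_{k+1})$ over $Z$ is at most
\[
CR_0+\frac C{Rd}\Big(R^3+\frac Rd\,m^2\Big)\le1+C_1Uy .
\]
Here $R_0$ is small and $C_1$ is structural. By Jensen's inequality,
\begin{equation}\label{jensen}
\sigma(1+C_1Uy)\le C\eps/y .
\end{equation}
If $C_1Uy\le\vt_1$, this gives $\sigma(2\vt_1)\le C\eps^{1/2}$, which is false for large $\Lambda$. If $C_1Uy>\vt_1$ and $2C_1c_0\le1$, then by \eqref{power} the left-hand side of \eqref{jensen} is at least $\sigma(2C_1Uy)\ge(2C_1y)^{-2}\eps$. Hence $1\le Cy\le Cc_0$, which is false for a small structural $c_0$. This proves \eqref{shield}.

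By \eqref{shield} and the bound $\omega(R_k,t_k)\le R_k^{3/2}$, we have
\[
\omega(R_j/32,t_{k+1})\le3R_j^{3/2}
\]
for $j=k$. For $j>k$ this holds by the definition of $t_{k+1}$. Next apply Lemma~\ref{cold} with $r=R_j/32$. For $j>k$ take $r'=R_{k+1}/2$, so that the last term of \eqref{coldest} vanishes. For $j=k$ take $r'=R_k/16$; that term is then at most $CR_k^3$, by \eqref{e1} and \eqref{shield}. In both cases
\[
r^{-2}\int_{B_r}\vt(s)\dd x\le CR_0\qquad\hbox{for all }s\le t_{k+1}.
\]
Recall that $\sigma_0-\sigma\le|\sigma'(0)|\vt$, and take $R_0$ so small that $C|\sigma'(0)|R_0+LR_0^2\le\xi$. Then \eqref{e3} gives $\omega(R_{j+1},t_{k+1})\le\frac34R_{j+1}^{3/2}$ for every $j\ge k$. This contradicts \eqref{equal}.
\end{proof}

\subsection{Collapse of the core}

\begin{lemma}\label{speed}
There is a structural $p$ such that, under \eqref{steep} and for $\Lambda$ large, $(P_k)$ holds for every $k$.
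\end{lemma}

\begin{proof}
A large structural $M$, independent of $N$, is fixed in the second step below. Given $M$, choose $N\ge2$ such that
\begin{equation}\label{N}
c_0\lambda^{1-N}>8MN\log(1/\lambda).
\end{equation}
We require $2^p\ge\max\{M,\lambda^{-2N}\}$. One more condition on $p$ appears in the third step.

\step{Start of the induction.} We show that $t_N\le T:=h_N$, which implies $(P_N)$. Suppose that $t_N>T$. Then $A(R_N,t)=\omega(R_N,t)\le1$ for $t\le T$. Put
\[
\delta=\frac{\Lambda u'(0)T}{4(1+\alpha)},
\]
which is a fixed multiple of $\Lambda^{1/2}$. For $T/2\le t\le T$, the boundary condition gives $I(1,t)+\alpha A(1,t)\ge(1+\alpha)\delta$. If $A(1,t)<\delta$, then $A<\delta$ in $\Sigma$ and $I(1,t)\ge\delta$. Otherwise, at the first radius where $A=\delta$, we have $I\ge(\delta-1)/\log(1/R_N)$ by \eqref{log}. In either case $\int_{\{A<\delta\}}J\dd x\ge\delta/C_*$.

Now use \eqref{e4} on the whole disc, with $s=0$ and $\Theta=\Lambda^{1/2}$. By \eqref{power}, $\zeta\to0$ as $\Lambda\to\infty$. So \eqref{e4} contradicts this lower bound when $\Lambda$ is large.

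\step{The current at a slow front is bounded.} Let $k\ge N$ and assume $(P_k)$. Suppose, for a contradiction, that $t_{k+1}>t'':=t_k+h_k$. Write
\[
U=U_k,\qquad\rho=R_{k-1},\qquad t'=t_k+h_k/2 .
\]
By \eqref{power}, $\sigma(U/2)\ge2^p\eps_k$ and $\sigma(2U)\le2^{-p}\eps_k$. Therefore
\begin{equation}\label{comp}
U_j\ge U/2\quad\hbox{and}\quad\sigma(2U)R_j^2\le2^{-p}\lambda^{2(j-k)}h_k\le h_k\qquad\hbox{for }k-N\le j\le k .
\end{equation}
For large $\Lambda$ we also have $t''-t_{k-N}\le2h_{k-N}\le R_{k+1}^2$.

Apply \eqref{e4} with $R=\rho$, $s=t_{k-1}$, $t=t''$, $\Theta=2U$ and $\delta=M\rho\sqrt U$. Here $h_k\le T\le Ch_k$, and $I(3\rho/4,s)\le4\rho^{3/2}$ by \eqref{log}. Hence $\zeta\le CM^{-2/3}$.

Suppose that $b(\rho/2,t')\ge\delta$. Then $b(\rho/2,\cdot)\ge\delta$ on all of $[t',t'']$. During this time $b\le R_{k+1}^{3/2}\le\delta/2$ on $B_{R_{k+1}}$, because $t''<t_{k+1}$. Note that $b_r\le A_r$. By \eqref{log}, at the first radius where $b=\delta$ we therefore have $I\ge\delta/C$. So \eqref{e4} yields $h_k\delta\le CM^{-2/3}h_k\delta$. We fix $M$ so large that $\zeta\le3$ and this inequality is false.

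Thus $b(\rho/2,t')<\delta$. Combining this with $\omega(\rho,t_{k-1})\le\rho^{3/2}$ and \eqref{log}, we find
\begin{equation}\label{inner}
A(\rho/2,t)-A(0,t_{k-N})\le2M\rho\sqrt U,\qquad I(\rho/4,t)\le3M\rho\sqrt U\qquad(t_k\le t\le t').
\end{equation}

\step{The material behind the front carries little current.} We apply \eqref{e4} again, now with
\[
R=R_{k-N}=\lambda^{1-N}\rho,\qquad s=t_{k-N},\qquad t=t'',\qquad\Theta=2U,\qquad\delta=R\sqrt{2U}.
\]
From here on $b=A-A(\cdot,t_{k-N})$. By \eqref{comp} and $I(3R/4,s)\le4R^{3/2}$, we have $\zeta\le3$. Writing $C_N$ for constants that depend only on $\sigma_0$ and $N$, we get
\begin{equation}\label{Yb}
\int_s^{t''}\!\!\int_{B_{R/2}\cap\{b<\delta\}}\gamma\,bJ^2\le C_Nh_k\rho\sqrt U .
\end{equation}
Lemma~\ref{flux} applies to the indices $j=k-1$ and $j=k-N$. For $t\ge t_k$, $R_j/4\le r\le R$ and large $\Lambda$, it gives
\begin{equation}\label{blow}
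b(r,t)\ge c_0R_j\sqrt{U/2}-R^{3/2}\ge\tfrac12c_0R_j\sqrt U .
\end{equation}

Consider the set $W=\{\rho/4<|x|<R/4,\ t_k<t<t',\ b<\delta\}$. On the part of $W$ where $\vt>2U$ we have $J\le\sigma(2U)b_t$. The integral of $J$ over this part is at most
\[
\pi R^2\sigma(2U)\delta\le C_N2^{-p}h_k\rho\sqrt U .
\]
On the rest of $W$ we have $\gamma\ge\gamma(2U)\ge p/(2U)$, and $b\ge\frac12c_0\rho\sqrt U$ by \eqref{blow}. So \eqref{Yb} bounds the integral of $J^2$ there by $C_Nh_kU/p$. The Cauchy--Schwarz inequality now gives
\[
\iint_WJ\le C_N\big(2^{-p}+p^{-1/2}\big)h_k\rho\sqrt U .
\]
Fix $p$ so large that $C_N(2^{-p}+p^{-1/2})\le1/2$. Then there is a time $t\in(t_k,t')$ at which the integral of $J$ over the section of $W$ is at most $\rho\sqrt U$.

At that time, let $r_*$ be the smallest radius in $[\rho/4,R/4]$ with $b\ge\frac12c_0R\sqrt U$. It exists by \eqref{blow}. The annulus $\rho/4<|x|<r_*$ lies in the section of $W$. Hence $I(r_*,t)\le4M\rho\sqrt U$ by \eqref{inner}. Using \eqref{log} and \eqref{inner} once more,
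\[
\tfrac12c_0R\sqrt U\le A(r_*,t)-A(0,t_{k-N})\le2M\rho\sqrt U+4M\rho\sqrt U\log\frac R\rho .
\]
Since $R/\rho=\lambda^{1-N}$, this contradicts \eqref{N}. So $(P_{k+1})$ holds.
\end{proof}

The last inequality is where the convergence of the front is decisive. For a plane front, $\log(R/\rho)$ would be replaced by $R/\rho$, and there would be no contradiction.

\subsection{Blow-up}

By Lemma~\ref{speed},
\[
t_\infty:=\lim_{k\to\infty}t_k\le2h_{-1}\le\Lambda^{-1/2}<T_u .
\]
We must allow for the possibility that the solution ceases to exist before the core has collapsed.

\begin{lemma}\label{extend}
If $t_k=T_*<T_u$ for some $k$, then $\sigma(\vt)$ has infimum zero on $\Sigma\times[0,T_*)$.
\end{lemma}

\begin{proof}
Suppose that $\sigma(\vt)$ has a positive lower bound. In this proof the constants $c$ may depend on this bound, on $k$, on $\Lambda$ and on the data, but not on time. By the definition of $t_k$ and \eqref{log}, we have $I\le cr^{3/2}$, that is, $|\nabla A|\le cr^{1/2}$.

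For $s<t$ the radial function $b=A(t)-A(s)\ge0$ is uniformly Lipschitz, and $\int b\dd x\le c\iint J\le c(t-s)$. Averaging over a boundary layer of width $\frac12(t-s)^{1/2}$ gives
\begin{equation}\label{bdry}
A(1,t)-A(1,s)\le c(t-s)^{1/2}.
\end{equation}
By \eqref{bc}, the function $I(1,\cdot)$ is therefore H\"older continuous. Moreover $I$ vanishes for $t\le0$, and it is a weak solution of
\[
I_t=(\sigma^{-1}I_r)_r-(r\sigma)^{-1}I_r .
\]
Apply (L2) after scaling. For some $\beta\in(0,1/2]$, the oscillation of $I$ on a parabolic cylinder of radius $\ell\le r/4$, centred at distance $r$ from the axis, is at most $cr^{3/2}(\ell/r)^\beta$. Together with $|\nabla A|\le cr^{1/2}$, this shows that $\nabla A=Ix/|x|^2$ has oscillation at most $c\ell^\beta$ on every parabolic cylinder of radius $\ell$.

On such a cylinder test \eqref{poy} by $\phi^2$. Here $\phi$ is a spatial cut-off supported in the doubled disc, and $V$ is a value of $\nabla A$ in the cylinder. Since $E^2\le cEJ$, Young's inequality bounds the interior terms by $\frac12\iint\phi^2EJ+c\ell^{2+2\beta}$. The term on $\partial\Sigma$ is at most $c\ell^{2+\beta}$, by \eqref{bdry} and $E\ge0$. So the heat released in the cylinder is at most $c\ell^{2+\beta}$. By the consequence of (L3) noted above, $\vt$ is uniformly H\"older continuous. This contradicts \eqref{cont}.
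\end{proof}

Suppose now that $\vt$ is bounded on $\Sigma\times[0,t_\infty)$, so that $\sigma\ge\underline\sigma>0$ there. By Lemma~\ref{extend}, $t_k<\bar T$ for every $k$. Lemma~\ref{flux} then gives
\[
\int_{t_k}^{t_{k+1}}E\dd t\ge c_0R_k\sqrt{U_k}-R_k^{3/2}\ge R_k\qquad\hbox{for }R_k/4\le r\le R_k .
\]
Consequently, by \eqref{log},
\[
\underline\sigma R_k^3\le\int_{t_k}^{t_{k+1}}\!\!\int_\Sigma J\le C_*\Lambda h_k=C_*\Lambda^{1/2}R_k^4 .
\]
This is impossible for large $k$. Hence $\vt$ is unbounded on $\Sigma\times[0,t_\infty)$, and $T_*=t_\infty\le\Lambda^{-1/2}$.

Given $t<T_*$, choose $k$ with $t\le t_{k+1}$. Take $r'=R_{k+1}/2$ in \eqref{coldest}, divide by $r^2$, and let $r\to0$. This gives $\vt(0,t)\le CR_0$. The radius $R_0$ can be taken as small as we wish, at the price of increasing $\Lambda$. Finally, if $\alpha>0$, then $A(1,t)\le\Lambda u(t)/\alpha$ by \eqref{bc}, and \eqref{total} bounds the total heat. Theorem~\ref{main} is proved.\qed

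\begin{proof}[Proof of Corollary~\ref{cor}]
By uniqueness, the new solution equals the old one until the temperature reaches $K$. This happens before $T_*$.

For the field, keep the numbers $R_k,h_k,U_k$, and define $\bar T$ and $t_k$ by means of the new solution. Let $k$ be the largest index with $2U_k\le K$. Take $K\ge\Lambda^{1/2}$ so large that $k\ge N$. In the proofs of $(P_{k+1})$ and of \eqref{fluxest} for this $k$, the monotonicity of $\gamma$ and \eqref{power} are used only at temperatures up to $\max\{2U_k,\Lambda^{1/2}\}\le K$. At higher temperatures we used only that $\sigma$ is positive, convex and nonincreasing. So $(P_{k+1})$ holds for the new solution, and $t_{k+1}\le\Lambda^{-1/2}$.

The proof of Lemma~\ref{extend} shows that $t_{k+1}<\bar T$, so \eqref{fluxest} holds too. We have $U_k\ge U_{k+1}/2>K/4$ and $A(0,t_{k+1})-A(0,t_k)\le R_{k+1}^{3/2}$. By the mean value theorem, $|\nabla A(t_{k+1})|\ge2c_0\sqrt K-4\ge c_0\sqrt K$ at some point of $B_{R_k/4}$. Finally, $k\to\infty$ as $K\to\infty$.
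\end{proof}

\section{Consequences for simulations}\label{sim}

Computations, including those in \cite[Section~5]{HPR}, usually freeze the temperature during a period of the current and replace the Joule heat by its mean value. Let $\alpha>0$, and let $u(t)=\sum_na_n\sin\nu_nt$ with finitely many distinct frequencies. The averaged heat source is $\frac12\sigma(\vt)\sum_n\nu_n^2|\hat A_n|^2$, where
\[
i\nu_n\sigma(\vt)\hat A_n=\Delta\hat A_n\quad\hbox{in }\Sigma,\qquad
\partial_r\hat A_n+\alpha\hat A_n=\Lambda a_n\quad\hbox{on }\partial\Sigma .
\]
Testing by the complex conjugate of $\hat A_n$ and taking real parts eliminates $\sigma$. It gives $\|\hat A_n\|_{H^1(\Sigma)}\le c(\alpha)\Lambda|a_n|$. The averaged source is thus bounded in $L^2(\Sigma)$, uniformly in time. By (L3), the temperature of the averaged model is bounded on bounded time intervals, for every amplitude. The bound depends on the conductivity only through $\sigma_0$.

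The averaged model therefore misses both the blow-up of Theorem~\ref{main} and the peaks of Corollary~\ref{cor}, which develop within a fraction of the first period. In particular, the error made by averaging cannot be bounded in the maximum norm without using more about $\sigma$ than its upper bound.

Three questions are not answered here. One is the optimal exponent in \eqref{steep}. Another is whether the runaway persists without rotational symmetry of the cross-section. The third is the location of the singularity. Corollary~\ref{cor} places the concentration of the field at the axis, but for a conductivity that tends to zero we have not excluded an earlier blow-up of the temperature elsewhere.

\end{document}
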